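\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}

\title{Small diagonals of Calabi--Yau and Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Voisin's multiplicative decomposition theorem for K3 surfaces fails for the universal family of Calabi--Yau complete intersections of any type and any dimension at least three. It also fails for many Fano complete intersections, including hypersurfaces of every degree at least six. The very general member of each of these families has no multiplicative Chow--K\"unneth decomposition.
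\end{abstract}

\maketitle

\section*{Introduction}
If $\pi:\cX\to B$ is a smooth projective morphism of complex varieties, then a theorem of Deligne \cite{Del68} gives an isomorphism
\[R\pi_*\bbQ\simeq\bigoplus_iR^i\pi_*\bbQ[-i]\]
in the derived category of $B$. Both sides carry a cup product, and Voisin \cite[Question 0.2]{Voi12} asked when the isomorphism can be chosen to respect it. The corresponding structure on the Chow motive of a single variety is a \emph{multiplicative Chow--K\"unneth decomposition}, introduced by Shen and Vial \cite{SV} following ideas of Beauville \cite{Bea}.

Abelian schemes have multiplicative decompositions, by the work of Deninger and Murre \cite{DM}. Voisin \cite{Voi12} proved that families of K3 surfaces have them too, after shrinking the base. One of her proofs uses the decomposition of the small diagonal of a K3 surface due to Beauville and Voisin \cite{BV}. She also gave families for which no shrinking helps. For recent work on abelian fibrations with singular fibres, see \cite{MSY,DQ}.

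The natural test case in higher dimension is that of Calabi--Yau hypersurfaces. Voisin \cite{Voi12} decomposed their small diagonals, and Fu \cite{Fu} did the same for general Calabi--Yau complete intersections. Their formulae contain an extra term built from the lines on the variety, which leaves multiplicativity undecided, even for the quintic threefold. Fu, Laterveer and Vial \cite{FLV} studied the problem for Fano and Calabi--Yau complete intersections together. The answer is positive for cubic hypersurfaces \cite{Diaz} and for some other types of small degree; see for example \cite{Lat}. It is negative for very general curves of genus at least three, for very general surfaces of large degree in $\bbP^3$, and for certain Fano varieties obtained by blowing up a curve; see \cite{Bea,FLV}.

We settle the problem, in the negative, for Calabi--Yau complete intersections of every type, and for a large range of Fano types.

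\subsection*{Summary of main results}
A complete intersection of dimension $n$ and type $\bd=(d_1,\ldots,d_c)$ is cut out in $\bbP^{n+c}$ by equations of degrees $d_i\geq2$. We call it \emph{very general} if the coefficients of the equations are algebraically independent over $\bbQ$. Section \ref{ci} contains the proof of the following result.

\begin{thm*}[\ref{main}]
Let $n\geq3$ and assume one of the following:
\begin{itemize}
\item[(a)] $\sum(d_i-1)\geq n+1$, that is, the canonical bundle is trivial or ample;
\item[(b)] some $d_i$ is at least $6$;
\item[(c)] two of the $d_i$ are at least $3$, and $n\not\equiv2\pmod 3$ if $\bd=(3,3)$.
\end{itemize}
Then the universal family of smooth complete intersections of dimension $n$ and type $\bd$ has no multiplicative decomposition after any dominant base change. A very general member has no multiplicative Chow--K\"unneth decomposition.
\end{thm*}

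The smallest Calabi--Yau hypersurface covered is the quintic threefold. The smallest Fano examples are the intersection of two cubics in $\bbP^6$ and the sextic fivefold.

Our obstruction lives on open varieties. In section \ref{open} we show that a multiplicative decomposition forces the class of the relative small diagonal of the \emph{affine part} of the family to vanish generically on the base. This vanishing passes to the smooth locus of every degeneration, however singular. It therefore suffices to find one degenerate family where it fails. Such families come from intersections of two Fermat hypersurfaces.

\begin{thm*}[\ref{fermat}]
Let $\cY\to T$ be the $n$-parameter family of intersections of two diagonal hypersurfaces of degree $e$ in $\bbP^{n+2}$, and let $\cY^\circ$ be the open subset determined by an admissible triple of monomials. Let $H$ be a group of diagonal automorphisms fixing these monomials, with $\cY^\circ/H$ smooth over $T$. Then the class of the relative small diagonal of $\cY^\circ/H$ is non-zero over every non-empty Zariski open subset of $T$.
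\end{thm*}

This is proved in section \ref{fermatsec} by multiplying three explicit \v{C}ech cocycles.

Throughout, varieties are complex and quasi-projective, bases of families are smooth and irreducible, and Chow groups have rational coefficients. For a family $\cU\to B$ we write $\cU^3:=\cU\times_B\cU\times_B\cU$.

\section{Multiplicative Decompositions}\label{defs}

\begin{dfn}
Let $\pi:\cX\to B$ be smooth and projective, and write $R^i:=R^i\pi_*\bbQ$. A \emph{multiplicative decomposition} is an isomorphism $R\pi_*\bbQ\simeq\bigoplus R^i[-i]$ which induces the identity on cohomology sheaves and identifies the cup product of $R\pi_*\bbQ$ with the direct sum of the fibrewise products
\[R^i[-i]\otimes R^j[-j]\to R^{i+j}[-i-j].\]
\end{dfn}

\begin{dfn}[\cite{SV}]
Let $X$ be smooth and projective of dimension $n$, with small diagonal $\Delta_{123}\subset X^3$. A \emph{multiplicative Chow--K\"unneth decomposition} is a set of orthogonal idempotents $p_0,\ldots,p_{2n}\in\CH^n(X\times X)$ which sum to the diagonal, lift the K\"unneth projectors, and satisfy
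\[p_k\circ\Delta_{123}\circ(p_i\otimes p_j)=0\quad\text{for }k\neq i+j.\]
\end{dfn}

Fix $n$ and $\bd$. Let $S_\bd$ be the affine space of $c$-tuples of forms of degrees $d_1,\ldots,d_c$ on $\bbP^{n+c}$, and let $S_\bd^{\mathrm{sm}}$ be the open subset defining smooth complete intersections. The two definitions are linked by a spreading argument of Voisin \cite{Voi12} and Vial \cite{Vial}, which we recall.

\begin{prop}\label{spread}
If a very general complete intersection $X$ of type $\bd$ has a multiplicative Chow--K\"unneth decomposition, then the universal family has a multiplicative decomposition after some dominant base change $B\to S_\bd^{\mathrm{sm}}$.
\end{prop}

\begin{proof}
The equations of $X$, the cycles $p_i$ and the relations between them are defined over a finitely generated field $K\subset\bbC$. Spread them out over a smooth $\bbQ$-variety with function field $K$. Let $B$ be the component of its complexification which contains the point given by $K\subset\bbC$. The map $B\to S_\bd^{\mathrm{sm}}$ is dominant because $X$ is very general.

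Relative correspondences act on $R\pi_*\bbQ$ compatibly with composition, and the relative small diagonal acts as the cup product. The idempotent $p_i$ acts on the local system $R^j$ as the identity if $j=i$ and as zero otherwise, since it does so on the fibre $X$. Its image is therefore $R^i[-i]$. The relations on $\Delta_{123}$ say that the resulting decomposition is multiplicative.
\end{proof}

\section{Small Diagonals of Open Varieties}\label{open}

Let $\cU\to B$ be smooth of relative dimension $n\geq1$, but not necessarily proper. The relative small diagonal has a class
\[\delta(\cU/B)\in H^{4n}(\cU^3,\bbQ).\]
Since the small diagonal is smooth over $B$, this class is compatible with base change.

\begin{dfn}
The family $\cU\to B$ is \emph{negligible} if $\delta(\cU/B)$ vanishes over some non-empty Zariski open subset of $B$.
\end{dfn}

\begin{lem}\label{special}
Let $\cU\to S$ be smooth and let $\phi:B\to S$ be any morphism.
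\begin{itemize}
\item[(i)] If $\cU\to S$ is negligible, then so is every open subset of $\cU\times_SB\to B$.
\item[(ii)] If $\phi$ is dominant and $\cU\times_SB\to B$ is negligible, then so is $\cU\to S$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Negligibility is clearly preserved by passing to open subsets and by dominant base change. So we may assume that $B$ is a smooth locally closed subvariety of $S$. After shrinking $S$ around the generic point of $B$, there is a chain of smooth irreducible subvarieties from $S$ down to $B$, each cut out in the previous one by a single function. By induction, we may assume that $B=\{t=0\}$ is a smooth divisor.

The class $\delta:=\delta(\cU/S)$ vanishes over the complement of a proper closed subset of $S$. Remove all components of this subset other than $B$. Then $\delta$ vanishes on $\cU^3\setminus\cU^3_B$. Its restriction to the smooth divisor $\cU^3_B$ is the residue of
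\[\delta|_{\cU^3\setminus\cU_B^3}\cup\Big[\frac{1}{2\pi i}\frac{dt}{t}\Big],\]
and hence is zero.

(ii) Inside the open subset of $B$ over which the class vanishes, choose a locally closed subvariety which is finite and \'etale over an open subset of $S$. Now use the fact that pullback along a finite \'etale cover is injective on rational cohomology.
\end{proof}

\begin{prop}\label{criterion}
Let $\pi:\cX\to B$ be smooth and projective of relative dimension $n\geq1$, with connected fibres and $R^1=0$. Let $L$ be a relatively ample line bundle which is trivial on an open subset $\cU\subset\cX$. If $\pi$ has a multiplicative decomposition, then $\cU\to B$ is negligible.
\end{prop}

\begin{proof}
The decomposition gives $H^k(\cX,\bbQ)=\bigoplus_sH^s(B,R^{k-s})$, and its tensor cube gives a similar splitting for $\cX^3$. Call a class \emph{pure} if it lies in the summand $s=0$. By multiplicativity, products of pure classes are pure and can be computed on the fibres.

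Put $h:=c_1(L)$. As $R^1=0$, we have $h=h_0+\pi^*\beta$ with $h_0$ pure. Then $h_0^{n+1}=0$, and so
\[\pi_*(h^{n+1})=(n+1)\,\pi_*(h_0^n)\,\beta,\]
where $\pi_*(h_0^n)$ is a positive integer. The left side is the class of a divisor on $B$. After shrinking $B$ we therefore have $\beta=0$, and $h$ is pure.

Next, $\delta(\cX/B)$ is pure. Indeed, under the Poincar\'e duality isomorphism $R\pi_*\bbQ\simeq(R\pi_*\bbQ)^\vee[-2n]$ it corresponds to the triple cup product followed by the trace,
\[(R\pi_*\bbQ)^{\otimes3}\to R\pi_*\bbQ\to\bbQ[-2n].\]
The trace vanishes on $R^i[-i]$ for $i<2n$, because sheaves have no negative $\mathrm{Ext}$ groups. So both this morphism and the duality isomorphism are the direct sums of their fibrewise versions.

Thus $\delta(\cX/B)$ is a sum of classes in $H^0(B,R^i\otimes R^j\otimes R^k)$ with $i+j+k=4n$. In each term, one of $i,j,k$ exceeds $n$. For $i>n$, the hard Lefschetz theorem gives an isomorphism of local systems $h^{i-n}:R^{2n-i}\to R^i$. It follows that
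\[\delta(\cX/B)=h_1\gamma_1+h_2\gamma_2+h_3\gamma_3\]
for some pure classes $\gamma_l$, where $h_l$ is the pullback of $h$ from the $l$-th factor. Each $h_l$ vanishes on $\cU^3$.
\end{proof}

\section{Intersections of Two Fermat Hypersurfaces}\label{fermatsec}

Fix $n\geq3$ and $e\geq3$. Take homogeneous coordinates $x_1,\ldots,x_n,z_1,z_2,z_3$ on $\bbP^{n+2}$, and put $y_j:=x_j^e$ and $\zeta_l:=z_l^e$. The index $l$ is always read modulo $3$. Let $T\subset\bbA^n$ be the set of points whose coordinates $t_1,\ldots,t_n$ are distinct and different from $0$ and $1$, and put
\[t_{1j}:=t_j,\qquad t_{2j}:=1-t_j,\qquad t_{3j}:=-1.\]
Define $\cY\subset\bbP^{n+2}\times T$ by the three equations
\begin{equation}\tag{$E_l$}
\zeta_{l+1}-\zeta_{l+2}+\sum_{j=1}^nt_{lj}\,y_j=0\qquad(l=1,2,3),
\end{equation}
whose sum is zero. The columns of the coefficient matrix are pairwise linearly independent. Hence $\cY\to T$ is a smooth family of complete intersections of dimension $n$ and type $(e,e)$. Such varieties were studied by Terasoma \cite{Ter}.

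The group $G:=\mu_e^{n+3}/\mu_e$ acts on $\cY$ by scaling the coordinates. The quotient is $\bbP^n\times T$, with homogeneous coordinates $y_1,\ldots,y_n,\zeta_3$.

\begin{dfn}
Three monomials $m_1,m_2,m_3$ in the coordinates form an \emph{admissible triple} if
\begin{itemize}
\item[(i)] $m_1m_2m_3=(x_1\cdots x_nz_1z_2z_3)^e$;
\item[(ii)] $\deg m_l=e(q_l+1)$ for some integers $q_l\geq1$;
\item[(iii)] $m_l$ is divisible by every coordinate, except possibly $z_l$.
\end{itemize}
A coordinate is \emph{common} if it divides all three monomials. We write $\cY^\circ\subset\cY$ for the open subset where the common coordinates are non-zero.
\end{dfn}

Fix an admissible triple. Conditions (i) and (ii) give $q_1+q_2+q_3=n$. By (ii), the group $G$ acts on $m_l$ through a well defined character $\chi_l$. Let $Y$ be the fibre of $\cY$ over an arbitrary point $t\in T$. We proceed in four steps.

\medskip
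(\textbf{1}) We construct classes
\[a_l\in H^{q_l}\big(Y,\Omega_\cY^{n-q_l}|_Y\big)\]
on which $G$ acts through $\chi_l$. The cocycles are modelled on those of Carlson and Griffiths \cite{CG}, but take values in forms on the total space.

Cover $\cY$ by the open sets
\[U_0:=\{z_1z_2z_3\neq0\},\qquad U_j:=\{x_j\neq0\}\quad(1\leq j\leq n).\]
This is a cover, because $\zeta_1=\zeta_2=\zeta_3$ wherever all the $x_j$ vanish. Fix $l$, write $q:=q_l$, and name the terms of $(E_l)$ as follows:
\[F_0:=\zeta_{l+1},\qquad F_j:=t_{lj}y_j\quad(1\leq j\leq n),\qquad F_{n+1}:=-\zeta_{l+2}.\]
Consider the exterior algebra on symbols $\theta_0,\ldots,\theta_{n+1}$ over the function field of the affine cone over $\cY$. Let $\partial_i$ be the contraction dual to $\theta_i$, and put
\[\Theta:=\theta_0\wedge\cdots\wedge\theta_{n+1},\qquad\iota:=\sum_i\partial_i,\qquad K_i:=F_i^{-1}\partial_i,\qquad\rho:=\sum_iF_i\theta_i.\]
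Viewing $\rho$ as the operator of left multiplication, we have
\begin{equation}\label{comm}
K_i\rho+\rho K_i=1,\qquad\iota\rho+\rho\iota=\sum_iF_i=0,\qquad\rho\,\Theta=0.
\end{equation}
For $0\leq i_0<\cdots<i_q\leq n$, define
\[a_l(i_0,\ldots,i_q):=m_l\cdot\iota K_{i_0}\cdots K_{i_q}\Theta,\quad\text{evaluated at }\theta_i=d\log F_i.\]

This expression is killed by $\iota$, so it is a polynomial in the differences $\theta_i-\theta_{i'}$. Its coefficients are homogeneous of degree zero by (ii). It is therefore a rational $(n-q)$-form on $\cY$. It involves only the $\theta_i$ with $i\notin\{i_0,\ldots,i_q\}$. Each of these has a simple pole along one coordinate hyperplane, which is cancelled by $m_l$ because of (iii). So the form is regular on $U_{i_0}\cap\cdots\cap U_{i_q}$.

By \eqref{comm}, the \v{C}ech differential of $a_l$ is
\[m_l\cdot\iota\rho K_{i_0}\cdots K_{i_{q+1}}\Theta=-m_l\cdot\rho\,\iota K_{i_0}\cdots K_{i_{q+1}}\Theta.\]
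This vanishes after evaluation, since $\rho$ becomes $d(\sum F_i)=0$. Restricting to $Y$ gives the class $a_l$. The $F_i$ are invariant, so $G$ acts on $a_l$ through $\chi_l$.

\medskip
(\textbf{2}) We show that the product
\[a_1a_2a_3\in H^n(Y,\Omega^{2n}_\cY|_Y)=H^n(Y,\omega_Y)\otimes\omega_T|_t\]
is non-zero. Put $r:=q_1$ and $s:=q_1+q_2$, so that $1\leq r<s<n$. Up to sign, the product is represented by the single form
\[\omega:=a_1(0,\ldots,r)\wedge a_2(r,\ldots,s)\wedge a_3(s,\ldots,n)\]
on $U_0\cap\cdots\cap U_n$. Work in the chart $z_3=1$, and put $\theta_{lj}:=d\log(t_{lj}y_j)$. We write $\doteq$ for equality up to an invertible function on $T$. Since $d\log\zeta_3=0$, we have
\begin{align*}
a_1(0,\ldots,r)&\doteq\frac{m_1}{\zeta_2\,y_1\cdots y_r}\bigwedge_{j>r}\theta_{1j},\\
a_2(r,\ldots,s)&\doteq\frac{m_2}{y_r\cdots y_s}\,\frac{d\zeta_1}{\zeta_1}\wedge\bigwedge_{j<r\text{ or }j>s}\theta_{2j},\\
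a_3(s,\ldots,n)&\doteq\frac{m_3}{y_s\cdots y_n}\,\frac{d\zeta_2}{\zeta_2}\wedge\bigwedge_{j<s}\theta_{3j}\qquad\text{modulo }d\zeta_1,
\end{align*}
where $j$ runs through $\{1,\ldots,n\}$. Each index $j\neq r,s$ occurs in exactly two of the three wedge products, and for $l\neq l'$ we have
\[\theta_{lj}\wedge\theta_{l'j}\doteq\frac{dy_j}{y_j}\wedge dt_j.\]
The indices $r$ and $s$ contribute only $\theta_{3r}$ and $\theta_{1s}$. Using $m_1m_2m_3=\zeta_1\zeta_2\,y_1\cdots y_n$, we obtain
\[\omega\doteq\frac{1}{\zeta_2\,y_ry_s}\;d\zeta_1\wedge d\zeta_2\wedge\theta_{3r}\wedge\theta_{1s}\wedge\bigwedge_{j\neq r,s}\Big(\frac{dy_j}{y_j}\wedge dt_j\Big).\]
Modulo the forms $dy_j$ and $dt_j$ with $j\neq r,s$, the equations $(E_3)$ and $(E_1)$ give
\[d\zeta_1-d\zeta_2\equiv dy_r+dy_s,\qquad d\zeta_2\equiv-d(t_ry_r)-d(t_sy_s).\]
Since $\theta_{3r}=dy_r/y_r$ and $\theta_{1s}=d(t_sy_s)/(t_sy_s)$, it follows that
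\[d\zeta_1\wedge d\zeta_2\wedge\theta_{3r}\wedge\theta_{1s}\equiv\pm\,t_s^{-1}\,dy_r\wedge dt_r\wedge dy_s\wedge dt_s.\]
Therefore
\[\omega\doteq\frac{1}{\zeta_2}\,\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_n}{y_n}\wedge dt_1\wedge\cdots\wedge dt_n.\]

Both this cocycle and the open cover are pulled back from $Y/G=\bbP^n$. There, the images of $U_1,\ldots,U_n$ cover the complement of the point $o:=\{y_1=\cdots=y_n=0\}$, and the image of $U_0$ is a neighbourhood of $o$. Up to a non-zero constant, the trace of the cocycle on $\bbP^n$ is thus its residue at $o$, which is $1/\zeta_2(o)=1$. The pullback $H^n(\bbP^n,\omega_{\bbP^n})\to H^n(Y,\omega_Y)$ is injective, so $a_1a_2a_3\neq0$.

\medskip
(\textbf{3}) We pass to singular cohomology, by the method of infinitesimal invariants of cycles; see \cite{Voi94}. Let $\chi:=\chi_1\boxtimes\chi_2\boxtimes\chi_3$, a character of $G^3$. Let $\Delta\subset\cY^3$ be the relative small diagonal, and consider the cycle with complex coefficients
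\[\Delta_\chi:=\frac{1}{|G|^3}\sum_{g\in G^3}\chi(g)\,g^*\Delta.\]
This is the component of $\Delta$ in the $\chi^{-1}$-eigenspace. We claim that its class in $H^{4n}(\cY^3_{T'},\bbC)$ is non-zero for every non-empty open subset $T'\subset T$.

Suppose not. Choose a smooth compactification of $\cY^3_{T'}$ with normal crossing boundary $D$. The closure of $\Delta_\chi$ has a class in $\mathbb{H}^{4n}(\Omega^{\geq2n}(\log D))$, and this group injects into $H^{4n}(\cY^3_{T'},\bbC)$ by \cite[Corollaire 3.2.13]{Del71}. So the class of $\Delta_\chi$ in $H^{2n}(\cY^3_{T'},\Omega^{2n})$ vanishes. Taking $t\in T'$ and restricting to the fibre, we get
\[[\Delta_\chi]=0\quad\text{in }H^{2n}(Y^3,\Omega^{2n}_{\cY^3}|_{Y^3}).\]

As $\cY^3$ has dimension $4n$, cup product and trace pair this space with $H^n(Y^3,\Omega^{2n}_{\cY^3}|_{Y^3})$, with values in $\omega_T|_t$. Since $\Delta$ is transversal to $Y^3$, pairing with $[\Delta]$ is restriction to the small diagonal followed by the trace on $Y$. The exterior product $a:=a_1\boxtimes a_2\boxtimes a_3$ lies in the second space and satisfies $g^*a=\chi(g)a$. The trace is $G^3$-invariant, so
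\[\Tr([\Delta_\chi]\cup a)=\Tr([\Delta]\cup a)=\Tr(a_1a_2a_3).\]
This is non-zero by (\textbf{2}), a contradiction.

\medskip
(\textbf{4}) Finally, we remove the boundary and take a quotient. A common coordinate occurs in each $m_l$ with exponent strictly between $0$ and $e$. So each $\chi_l$ is non-trivial on the subgroup $\mu_e\subset G$ which scales that coordinate. The complement of $(\cY^\circ)^3$ in $\cY^3$ is therefore a union of smooth $G^3$-stable divisors, each fixed pointwise by a subgroup on which $\chi$ is non-trivial.

Remove these divisors one at a time. In each Gysin sequence, the cohomology of the divisor has no $\chi^{-1}$-component. Hence restriction to $(\cY^\circ_{T'})^3$ is an isomorphism on $\chi^{-1}$-eigenspaces, and the class of $\Delta_\chi$ remains non-zero there.

Now let $H\subset G$ be a subgroup on which all the $\chi_l$ are trivial, and suppose that $\cU:=\cY^\circ/H$ is smooth over $T$. The map $(\cY^\circ)^3\to\cU^3$ is finite, flat, and \'etale over the generic point of the small diagonal. So the pullback of $\delta(\cU/T)$ is the class of $\sum g^*\Delta$, where $g$ runs through $H^3$ modulo the diagonal subgroup. Its $\chi^{-1}$-component is $|H|^2\Delta_\chi$, which is non-zero over every $T'$. This proves:

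\begin{thm}\label{fermat}
Let $m_1,m_2,m_3$ be an admissible triple, and let $H\subset G$ be a subgroup on which $\chi_1,\chi_2,\chi_3$ are trivial. If $\cY^\circ/H\to T$ is smooth, then it is not negligible.\qed
\end{thm}

\section{Complete Intersections}\label{ci}

Fix $n\geq3$. By dehomogenising, we identify $S_\bd$ with the space of $c$-tuples of polynomials of degrees at most $d_1,\ldots,d_c$ on $\bbA^{n+c}$. Let
\[\cU_\bd\subset\bbA^{n+c}\times S_\bd\]
be the locus where the polynomials vanish and their Jacobian matrix has rank $c$. It is smooth of relative dimension $n$ over $S_\bd$. We call the type $\bd$ \emph{obstructed} if $\cU_\bd\to S_\bd$ is not negligible.

By Lemma \ref{special}(i), $\bd$ is obstructed as soon as some non-negligible smooth family of $n$-folds is open in a family of subschemes of $\bbA^{n+c}$ defined by equations of degrees at most $d_1,\ldots,d_c$. In particular, an obstructed type remains obstructed if we raise a degree. The same holds if we add an equation, since we may take it to be the vanishing of a new coordinate. We refer to these two facts as \emph{monotonicity}.

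We shall apply Theorem \ref{fermat} as follows. The coordinate $x_n$ is always common, so we set $x_n=1$. Then $\cP^\circ:=\cY^\circ/G$ is open in $\bbA^n\times T$, and the $y_j$ and $\zeta_l$ are affine linear functions on the fibres. In each case below, we build a finite cover $\cU\to\cP^\circ$ by successively adjoining roots of units, and roots of unit multiples of $\zeta_2$ and $\zeta_3$, each used at most once. The hyperplanes $\zeta_2=0$ and $\zeta_3=0$ are transversal, so $\cU$ is smooth over $T$.

The adjoined roots will be Laurent monomials in the coordinates of $\cY^\circ$, so they define a finite map $\cY^\circ\to\cU$. Its image is a connected component of $\cU$. Being normal, this component equals $\cY^\circ/H$, where $H$ is the stabiliser of those monomials. If each $m_l$ is a monomial in the adjoined roots, then $\chi_l$ is trivial on $H$, and so $\cU\to T$ is not negligible.

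We describe an admissible triple by giving, for each coordinate, its exponents in $(m_1,m_2,m_3)$.

\medskip
(\textbf{1}) \emph{The type $(5)$ is obstructed for $n=3$.} Take $e=3$, and give all six coordinates the exponents $(1,1,1)$. Adjoin $w=m_1=m_2=m_3$. Then $\cU$ is open in the family of affine quintics
\[w^3=\zeta_1\zeta_2\zeta_3\,y_1y_2\]
in $\bbA^4$.

\medskip
(\textbf{2}) \emph{The type $(2,d_2,\ldots,d_c)$ is obstructed if $\sum_{i\geq2}(d_i-1)=n$.} Take $e=2n$, with exponents $(n,n,0)$ for $z_3$, $(n-2,n-2,4)$ for $x_n$, and $(2,2,2n-4)$ for the other $n+1$ coordinates. This triple is admissible, with $(q_1,q_2,q_3)=(1,1,n-2)$. Adjoin
\[u=z_3^n,\qquad v=(z_1z_2x_1\cdots x_{n-1})^2.\]
Then $m_1=m_2=uv$ and $m_3=v^{n-2}$, and $\cU$ is open in the family
\[u^2=\zeta_3,\qquad v^n=\zeta_1\zeta_2\,y_1\cdots y_{n-1}\]
in $\bbA^{n+2}$. So $(2,n+1)$ is obstructed.

The second equation has the shape $P=Q$, where $P$ and $Q$ are products of $k=n+1$ affine linear functions which are invertible on $\cU$; constant factors are allowed. Given an equation of this shape and $k=a+b-1$ with $a,b\geq2$, write $P=P_1P_2$ with $a$ and $b-1$ factors, and $Q=Q_1Q_2$ with $a-1$ and $b$ factors. Introducing the new coordinate $\sigma=P_1/Q_1$ replaces the equation by
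\[P_1=\sigma Q_1,\qquad\sigma P_2=Q_2.\]
These have the same shape, with $a$ and $b$ in place of $k$, and $\cU$ is open in the new family. Repeating this gives all the stated types.

\medskip
(\textbf{3}) \emph{The types $(3,4)$ and $(2,3,3)$ are obstructed, and so is $(3,3)$ if $n\not\equiv2\pmod3$.} Take $e=6$ and the exponents in the following table. All unlisted coordinates have exponents $(2,2,2)$.
\[
\begin{array}{c|cccc|c}
n\bmod3&z_3&z_2&x_n&x_1,\,x_2&(3q_1,3q_2,3q_3)\\ \hline
0&(3,3,0)&(2,2,2)&(1,1,4)&(2,2,2)&(n,\;n,\;n)\\
1&(3,3,0)&(4,0,2)&(3,1,2)&(2,2,2)&(n+2,\;n-1,\;n-1)\\
2&(3,3,0)&(4,0,2)&(3,1,2)&(1,1,4)&(n+1,\;n-2,\;n+1)
\end{array}
\]
Each row is admissible, because $n\geq3$. Adjoin $u_j=x_j^2$ for $j<n$, as well as $v_1=z_1^2$ and $v_2=z_2^2$. In the first two rows, adjoin $w=z_3^3$ and put $M:=1$. In the last row, adjoin $w=z_3^3/(x_1x_2)$ and put $M:=u_1u_2$. In every case the $m_l$ are monomials in these functions. The equations $(E_3)$ and $(E_1)$ show that $\cU$ is open in the family
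\begin{equation}\label{cubics}
f=0,\qquad Mw^2=g
\end{equation}
in $\bbA^{n+2}$, where
\[f:=v_1^3-v_2^3-\sum_{j<n}u_j^3-1,\qquad g:=v_2^3+\sum_{j<n}t_ju_j^3+t_n.\]
If $M=1$, this has type $(3,3)$, and the other two types follow by monotonicity. If $M=u_1u_2$, it has type $(3,4)$, and taking $M$ as a new coordinate gives type $(2,3,3)$.

\medskip
(\textbf{4}) \emph{The type $(6)$ is obstructed.} We use Mori's degeneration of a hypersurface to a cyclic cover \cite{Mori}; see also \cite{Kol}. Let $S'$ be the affine space of triples $(f',g',\epsilon)$, where $\epsilon\in\bbC$ and $f',g'$ are polynomials on $\bbA^{n+1}$ of degrees at most $3$ and $6$. Let $\cW\to S'$ be the locus in $\bbA^{n+1}\times\bbA^1\times S'$ where the equations
\[f'=\epsilon w',\qquad w'^2=g'\]
hold and are smooth of relative dimension $n$. Over $\epsilon\neq0$, eliminating $w'$ identifies $\cW$ with the smooth locus of the family of hypersurfaces $f'^2=\epsilon^2g'$, which have degree at most $6$.

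If $(6)$ were not obstructed, then $\cW\to S'$ would be negligible by Lemma \ref{special}(i). Pull it back along the map $T\to S'$ given by $(f,Mg,0)$. The substitution $w'=Mw$ identifies the family $\cU$ of \eqref{cubics} with an open subset of this pullback, since $M$ is invertible on $\cU$. So $\cU$ would be negligible by Lemma \ref{special}(i), contradicting (\textbf{3}).

\medskip
These four cases give our main result.

\begin{thm}\label{main}
Let $n\geq3$ and assume one of the following:
\begin{itemize}
\item[(a)] $\sum(d_i-1)\geq n+1$;
\item[(b)] some $d_i$ is at least $6$;
\item[(c)] two of the $d_i$ are at least $3$, and $n\not\equiv2\pmod 3$ if $\bd=(3,3)$.
\end{itemize}
Then $\bd$ is obstructed. For every dominant morphism $B\to S_\bd^{\mathrm{sm}}$, the pullback of the universal family to $B$ has no multiplicative decomposition. A very general complete intersection of dimension $n$ and type $\bd$ has no multiplicative Chow--K\"unneth decomposition.
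\end{thm}

\begin{proof}
In cases (b) and (c), the type is obstructed by (\textbf{4}), (\textbf{3}) and monotonicity. In case (a), monotonicity allows us to assume that $\sum(d_i-1)=n+1$. If some $d_i$ equals $2$, we use (\textbf{2}). If $c=1$, then $d_1=n+2$ and we use (\textbf{1}) or (b). Otherwise two of the degrees are at least $3$, and (c) applies, because $\bd=(3,3)$ forces $n=3$.

Suppose that the family over $B$ had a multiplicative decomposition. Its fibres have $b_1=0$, and $\mathcal{O}(1)$ is trivial on the affine part $\cU_\bd\times_{S_\bd}B$. This affine part would be negligible by Proposition \ref{criterion}, and so would $\cU_\bd$ by Lemma \ref{special}(ii). This is a contradiction. The last statement now follows from Proposition \ref{spread}.
\end{proof}

\begin{cor}\label{chow}
Let $X$ be a very general complete intersection as in Theorem \ref{main}, and let $h_1,h_2,h_3$ be the hyperplane classes on $X^3$. Then $\Delta_{123}$ does not lie in the ideal of $\CH^*(X^3)$ generated by $h_1,h_2,h_3$.
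\end{cor}

\begin{proof}
As in Proposition \ref{spread}, a relation $\Delta_{123}=\sum h_l\gamma_l$ would spread out over some $B$ dominating $S_\bd$. Taking cohomology classes and restricting to the affine part would show that $\cU_\bd\times_{S_\bd}B$ is negligible. This is impossible by Theorem \ref{main} and Lemma \ref{special}(ii).
\end{proof}

\section{Final Remarks}

Let $X$ be a very general quintic threefold. Modulo the ideal $(h_1,h_2,h_3)$, Voisin's formula \cite{Voi12} expresses $\Delta_{123}$ as a multiple of $\sum\ell\times\ell\times\ell$, where $\ell$ runs through the $2875$ lines on $X$. Corollary \ref{chow} shows that this sum is not in the ideal. So the term which distinguishes her formula from that of a K3 surface cannot be removed.

In dimension at least three, Theorem \ref{main} leaves only Fano types untreated: those of the form $(2,\ldots,2,d)$ with $d\leq5$, and $(3,3)$ when $n\equiv2\pmod3$. Some restriction on the degrees is necessary, since quadrics and cubics do have multiplicative Chow--K\"unneth decompositions \cite{Diaz,FLV}. Among hypersurfaces of dimension at least three, we leave open only quartics, and quintics of dimension at least four.

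\end{document}
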